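\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem*{theorem}{Theorem}
\newtheorem*{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\pa{\partial}
\def\cH{\mathcal{H}}
\def\cL{\mathcal{L}}
\def\cD{\mathcal{D}}

\title{Hidden Symmetries of the Eisenhart Lift\\ of Time--Dependent Mechanics in the Plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}\noindent
The Eisenhart lift of mechanics in the plane is a pp--wave. It is Ricci--flat if the potential is harmonic, and carries uniform null radiation if the Laplacian of the potential depends only on time. We determine the Killing tensors of every rank for all such lifts which are analytic, regular on the whole wave surface, and not plane waves. No extra isometry is assumed. Besides the metric and the Killing vectors, there are at most three generators: two quadratic integrals built from conformal symmetries, and one tensor of odd rank. In vacuum, an irreducible Killing tensor has rank at most three, and rank three occurs for exactly two families of waves. With null radiation satisfying the weak energy condition, every odd rank occurs.
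\end{abstract}

\section{Introduction}

Eisenhart \cite{LE} showed that the trajectories of a natural mechanical system are projections of geodesics of a Lorentzian metric in two more dimensions. Since its revival in \cite{DBKP,DGH}, this lift has become a standard source of hidden symmetries, because an integral polynomial in momenta lifts to a Killing tensor. Irreducible tensors of ranks three and four were obtained in this way in \cite{GHKW}, but the metrics do not solve the vacuum equations. The Ricci--flat examples of \cite{CG} are not Lorentzian.

Fordy and Galajinsky \cite{FG} studied the lift of $2$--dimensional mechanics together with its energy--momentum tensor. Under a restrictive ansatz they found a conformal symmetry, from which they built an additional quadratic integral. They asked for more general conformal symmetries, and for physically meaningful metrics with Killing tensors of higher rank. They also drew attention to the apparent barrier at rank two for vacuum solutions.

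A vacuum lift has flat wave surfaces, so it is a pp--wave. The conformal symmetries of pp--waves are described in \cite{MM}. The passage from conformal vectors to rank two tensors is due to Koutras \cite{Ko} (see also \cite{REB}). Keane and Tupper \cite{KT} applied it to pp--waves, and solved the rank two Killing equation for several subclasses. Harmonic potentials with linear and quadratic integrals were constructed in \cite{Fi}. Kruglikov and Steneker \cite{KS} treated conformally flat pp--waves up to rank four by computer algebra. Each of these works bounds the rank in advance.

The goal of this paper is to remove that bound, for a class of waves depending on an arbitrary analytic function of two variables. We show that conformal symmetries account for \emph{all} Killing tensors. This does not quite mean that the rank is at most two: an algebraic relation between two quadratic integrals produces one more generator, of odd rank. In vacuum this happens only for two explicit families, both singular at a finite time. So the rank two barrier is a theorem for regular analytic vacuum pp--waves on $\mathbb{R}^4$ other than plane waves, while on a general time interval the sharp bound is three.

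The proof borrows three classical ideas. These are the variational equation along a straight line orbit \cite{Z,Y}, the exponential behaviour of an entire function near its maximum modulus \cite{Mac,Ha}, and approximate roots of polynomials \cite{AM}. What we need of them is proved below.

The work is organized as follows. Section \ref{lift} translates Killing tensors into integrals of the mechanical system. Section \ref{conformal} describes the quadratic integrals and states the main theorem. Sections \ref{poly} and \ref{trans} reduce integrals of any degree to quadratic ones, for polynomial and transcendental potentials respectively. Section \ref{hidden} completes the proof and gives the examples. Section \ref{conclude} contains some final remarks.

\section{Eisenhart Lift of Time--Dependent Mechanics}\label{lift}

\subsection{The Metric and Its Hamiltonian}

Let $z=x+iy$ and $w=\bar z$. On $\mathbb{C}\times T\times\mathbb{R}$, where $T$ is an open interval, consider
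\be\label{metric}
ds^2=dz\,dw+dt\,dv-U\,dt^2,\qquad U=f(z,t)+g(w,t)+\Omega(t)\,zw,
\ee
with $g=\bar f$ and $\Omega$ real. Up to normalisation, this is the lift of \cite{FG} with a flat base, but with a time--dependent potential. The only non--zero component of the Ricci tensor is $R_{tt}=2\Omega$. Hence the metric is vacuum when $\Omega=0$, and satisfies the weak, strong and dominant energy conditions when $\Omega\ge0$.

Throughout the paper we assume the following.
\begin{itemize}
\item $\Omega$ is real analytic, and $f$ is holomorphic for all $z\in\mathbb{C}$ and all $t$ in a complex neighbourhood of $T$.
\item The metric is not a plane wave, that is, $\psi=f_{zz}$ depends on $z$.
\end{itemize}

With $p=p_z$ and $q=p_w=\bar p$, the geodesic Hamiltonian is
$$
\cH=pq+p_vp_t+Up_v^2 .
$$
A Killing tensor of rank $r$ is a homogeneous polynomial of degree $r$ in the momenta which Poisson commutes with $\cH$. It is \emph{irreducible} if it is not a sum of products of Killing tensors of lower rank.

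The Killing equation is of finite type (see \cite{KS}). Therefore the tensors of a given rank form a finite--dimensional space, they are analytic, and local ones extend to our simply connected spacetime. In particular, we may shrink $T$ whenever this is convenient.

\subsection{Killing Tensors as First Integrals}\label{first}

By homogeneity we can set $p_v=1$. The motion in the plane then has Hamiltonian $H=pq+U$ and Lagrangian $\cL=pq-U$. The time derivative of a function of $(z,w,p,q,t)$ is
$$
\cD=\{\,\cdot\,,H\}+\pa_t=D+\pa_t-U_z\pa_p-U_w\pa_q,\qquad D=q\pa_z+p\pa_w .
$$
We have $p_t=\cH-H$ and $\dot v=\cH-\cL$. Thus $S=t\cH-v$ is the action, with $\dot S=\cL$.

Every Killing tensor is polynomial in $v$. Otherwise $\pa_v$ would have an eigenvector $e^{\kappa v}F$ with $\kappa\neq0$, so that $\cD F+\kappa(\cH-\cL)F=0$. This is impossible, since the term $\kappa pqF$ has higher degree in $(p,q)$ than all the others. Consequently a Killing tensor is a polynomial in $\cH$, whose coefficients are \emph{first integrals polynomial in $p$, $q$ and $S$}.

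Let $F$ be a real polynomial in $p,q$, with coefficients smooth in $(z,w,t)$. We write $F_k$ for its part of degree $k$ in $(p,q)$, so that
\be\label{comp}
(\cD F)_k=DF_{k-1}+\pa_tF_k-(U_z\pa_p+U_w\pa_q)F_{k+1}.
\ee
We call $F$ \emph{tame} if it is also polynomial in $z$ and $w$.

\begin{lemma}\label{ft}
Every $(z,w)$--derivative of order $k+1$ of a coefficient of $F_k$ is a constant linear combination of derivatives of the coefficients of $DF_k$. In particular, $F_k$ is tame if $DF_k$ is.
\end{lemma}
\begin{proof}
For $F_k=\sum c_i\,p^{k-i}q^i$, the coefficients of $DF_k$ are $\pa_wc_i+\pa_zc_{i-1}$, with $c_{-1}=c_{k+1}=0$. If $\alpha+\beta=k+1$, then $\beta>i$ or $\alpha>k-i$. In either case these expressions shift the index in $\pa_z^\alpha\pa_w^\beta c_i$ out of the range $0,\dots,k$.
\end{proof}

\section{Conformal Invariants and Quadratic Integrals}\label{conformal}

\subsection{The Determining Equations}

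We call \emph{elementary} a function
$$
J=\rho(t)H-Xp-\bar Xq+\chi ,
$$
where $X$ and $\chi$ are tame functions of $(z,w,t)$, and $\rho,\chi$ are real. Suppose that $J+\sigma S$ is conserved, with $\sigma$ constant. The terms of degrees two and one in $\cD J+\sigma\cL=0$ give
$$
X=\lambda z+\beta(t),\quad \lambda=\tfrac12(\dot\rho+\sigma)+i\omega,\quad
\chi=\tfrac12\ddot\rho\,zw+\dot\beta w+\dot{\bar\beta}z+\gamma(t),
$$
with $\omega$ a real constant. The term of degree zero is
$$
\rho U_t+(\dot\rho-\sigma)U+XU_z+\bar XU_w+\chi_t=0 .
$$
It fixes $\dot\gamma$, and is otherwise equivalent to
\begin{subequations}
\begin{gather}
\dddot\rho+4\Omega\dot\rho+2\dot\Omega\rho=0,\label{E0}\\
\rho f_{zt}+Xf_{zz}+(\dot\rho-\sigma+\lambda)f_z+\ddot{\bar\beta}+\Omega\bar\beta=0.\label{E1}
\end{gather}
Differentiating (\ref{E1}) in $z$ gives
\be\label{E2}
\rho\,\psi_t+X\psi_z+2(\dot\rho+i\omega)\psi=0 .
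\ee
\end{subequations}

The Killing tensor corresponding to $J+\sigma S$ is
\be\label{Fxi}
K=\tau\cH-p_v\,\xi,\qquad \tau=\rho+\sigma t,\qquad
\xi=\rho\,p_t+Xp+\bar Xq+(\sigma v-\chi)p_v .
\ee
Its conservation is equivalent to $\{\xi,\cH\}=\dot\tau\,\cH$. So $\xi$ is a conformal Killing vector, and $K$ is the associated Koutras tensor \cite{Ko}. For linear $\tau$ it is the type of integral found in \cite{FG}. For constant $\tau$, the vector $\xi$ is Killing.

\begin{lemma}\label{dim}
A conserved $J+\sigma S$ with $\rho\equiv0$ is constant. Modulo constants, the conserved functions $J+\sigma S$ form a space of dimension $j\le2$, and those with $\sigma=0$ form a space of dimension at most one.
\end{lemma}
\begin{proof}
For $t_0$ outside a discrete set, $\psi(\cdot,t_0)$ is a non--constant entire function. If $\rho(t_0)=0$, then (\ref{E2}) reads $(\lambda z+\beta)\psi_z+\mu\psi=0$, with $\mu=2(\dot\rho+i\omega)$. When $\lambda\ne0$, the exponent $-\mu/\lambda$ must be a positive integer. Hence at $t_0$
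\be\label{alt}
\lambda=0\qquad\text{or}\qquad \mathrm{Re}(\mu\bar\lambda)=\dot\rho(\dot\rho+\sigma)+2\omega^2<0 .
\ee
If $\rho\equiv0$, this forces $\sigma=\omega=0$. Then $\beta=0$ by (\ref{E2}), and $\chi$ is constant.

If $\sigma=0$, then (\ref{alt}) forces $\dot\rho(t_0)=0$. But two such integrals with independent $\rho$'s would have, at a generic $t_0$, a combination with $\rho(t_0)=0\neq\dot\rho(t_0)$. This proves the last assertion, and $j\le2$ follows.
\end{proof}

\subsection{The Main Result}

Choose a basis of the space in Lemma \ref{dim}, and let $K_i=\tau_i\cH-p_v\xi_i$, $1\le i\le j$, be the corresponding tensors. If $j=2$, we take $\sigma_1=0$ and $\sigma_2\ne0$.

\begin{theorem}
Under the assumptions of Section \ref{lift}, the following hold.
\begin{enumerate}
\item[(i)] The algebra of Killing tensors of (\ref{metric}) is generated by the Killing vectors, $\cH$, the $K_i$, and at most one further tensor $C$. The tensor $C$ is needed exactly when $j=2$ and the Zariski closure of the plane curve $(\tau_1(t),\tau_2(t))$ is an algebraic curve of degree $d\ge2$. It is then irreducible, of rank $2d-1$.
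\item[(ii)] In vacuum, no irreducible Killing tensor has rank greater than three. One of rank three exists if and only if, up to a shift of $t$, a time--dependent translation of $z$ and a shift of $v$,
\be\label{exc}
f=\frac{c\,z^b}{t^{b+2}}\quad(b=3,4,\dots)\qquad\text{or}\qquad f=\frac{c}{t^2}\,e^{\kappa z/t},
\ee
with non--zero complex constants $c,\kappa$. For $T=\mathbb{R}$, no irreducible tensor has rank greater than two.
\item[(iii)] With $\Omega>0$, irreducible Killing tensors of every odd rank $2d-1\ge3$ occur.
\end{enumerate}
\end{theorem}

The main step is the following statement about the mechanical system.

\begin{proposition}
Let $F$ be a real polynomial in $p,q$. After shrinking $T$, the following hold.
\begin{enumerate}
\item[(a)] If $\cD F=-\sigma\cL$ with $\sigma$ constant, then $F$ is the sum of an elementary function and a constant--coefficient polynomial in an elementary integral.
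\item[(b)] Let $I$ be a non--constant elementary integral and $c$ a non--zero polynomial. If $\cD F=-c(I)\cL$, then $\cD J=-\cL$ for some elementary $J$.
\end{enumerate}
\end{proposition}

By Lemma \ref{dim}, the elementary integral is unique up to an affine change, and we may assume that its $\rho$ has no zeros.

\section{Polynomial Potentials}\label{poly}

Suppose that $f=\kappa(t)z^b+\cdots$ is a polynomial in $z$, with $b\ge3$ and $\kappa(t)\neq0$. By (\ref{comp}) and Lemma \ref{ft}, the functions $F$ of the Proposition are tame.

Give $z,w$ weight $2$, give $p,q$ weight $b$, and give functions of $t$ weight $0$. The leading part of $H$ is
$$
H_0=pq+\kappa z^b+\bar\kappa w^b,
$$
of weight $2b$. The operator $D_0=\{\,\cdot\,,H_0\}$ raises weights by $b-2\geq1$, and the remaining terms of $\cD$ raise them by less.

\subsection{Integrals at Zero Energy}

\begin{lemma}\label{zero}
If $Q$ is homogeneous of positive weight and $H_0$ divides $D_0Q$, then $H_0$ divides $Q$.
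\end{lemma}
\begin{proof}
Fix $t$. We may take $Q$ real, and either even or odd in the momenta. Let $2\nu>0$ be its weight. Modulo $H_0$ we can remove all products $pq$. Suppose that the remainder is non--zero, of degree $N$ in the momenta. Then $2\nu\ge Nb$.

Rotate the plane and put $z=e^{s+i\theta}$. Near $\theta=0$, the orbits with $H_0=0$ are then the geodesics of $e^{(b+2)s}\cos b\theta\,(ds^2+d\theta^2)$. If $\phi$ is the angle between the velocity and the radial direction, they satisfy
$$
\frac{d\theta}{ds}=\tan\phi,\qquad \frac{d\phi}{ds}=-\frac{b+2}{2}\tan\phi-\frac b2\tan b\theta .
$$
The eigenvalues of the linearisation at $\theta=\phi=0$ solve $2k^2+(b+2)k+b^2=0$. They are non--real, with real part $-(b+2)/4$.

On $H_0=0$ we have the integral $Q=e^{\nu s}h(\theta,\phi)$, where $h$ is a trigonometric polynomial in $\phi$ of degree $N$. Let $r$ be the degree of the lowest term in the Taylor series of $h$ at the origin. This term is an eigenfunction of the linearised flow with the real eigenvalue $-\nu$. So it is a multiple of a power of a definite quadratic form, and $\nu=r(b+2)/4$.

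It follows that $h(0,\phi)$ has a zero of order exactly $r$ at $\phi=0$, and by parity another at $\phi=\pi$. A non--zero trigonometric polynomial of degree at most $N$ has at most $2N$ zeros, so $r\le N$. Thus
$$
Nb\le2\nu\le N(b+2)/2,
$$
which is impossible for $b\ge3$ and $\nu>0$.
\end{proof}

By iteration, if $Q$ is homogeneous and $H_0^k$ divides $D_0Q$, then either $H_0^k$ divides $Q$, or $Q=a(t)H_0^i$ with $i<k$. In particular, $D_0Q=0$ implies $Q=a(t)H_0^i$ for some $i$.

\subsection{Proof of the Proposition}

(a) We use induction on the weight of $F$. If this is less than $2b$, then $F$ has degree at most one in the momenta and is elementary. Otherwise $D_0$ annihilates the leading part of $F$, which is therefore $a(t)H_0^m$. For $m=1$, $F$ is again elementary.

Let $m\ge2$. After a change of sign and shrinking $T$, we have $a=\rho^m$ with $\rho>0$. Among all tame $J$ with leading part $\rho H_0$, choose one which minimises the weight of $G=F-J^m$. Then
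$$
\cD G=-mJ^{m-1}\cD J-\sigma\cL .
$$
Suppose that $\cD J$ has positive weight. The right--hand side then has weight greater than $2b(m-1)$, and its leading part is divisible by $H_0^{m-1}$. Hence the leading part $G_*$ of $G$ has weight greater than $2b(m-2)$, and $H_0^{m-1}$ divides $D_0G_*$. By Lemma \ref{zero}, $G_*=H_0^{m-1}E$, where $E$ has weight less than $2b$. Replacing $J$ by $J+E/(m\rho^{m-1})$ lowers the weight of $G$, a contradiction.

So $\cD J$ depends only on $t$, and $I=J-\int\cD J\,dt$ is an elementary integral. The function $F-I^m$ has lower weight than $F$, which completes the induction.

(b) Let $e$ be a complex root of $c$, so that $I-e$ divides $\cD F$. Choose a representative of $F$ modulo $I-e$ of least weight. The leading part of $I-e$ is $\rho H_0$, so Lemma \ref{zero} shows that this representative has weight zero. It is then a function of $t$ whose derivative is divisible by $I-e$, hence a constant. Thus $F=(I-e)\tilde F+\text{const}$, with
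$$
\cD\tilde F=-\frac{c(I)}{I-e}\,\cL .
$$
Removing all the roots and taking a real part, we reach a solution of $\cD F=-\cL$. Part (a) now applies. \qed

\section{Transcendental Potentials}\label{trans}

Now suppose that infinitely many coefficients of $f=\sum c_i(t)z^i$ are not identically zero. Then $f(\cdot,t)$ is transcendental for all but countably many $t$. There is no grading in this case. Instead we estimate near points where $|f|$ is maximal.

\subsection{The Exponential Limit}

\begin{lemma}\label{WV}
Let $T_0\subset T$ be a compact interval. There are sequences $t_n\in T_0$, $z_n,\delta_n\in\mathbb{C}$, $r_n\to\infty$ and $M=M_n\to\infty$, with $r_n$ and $|\delta_n|^{\pm1}$ at most $M^{o(1)}$, such that:
\begin{enumerate}
\item[(i)] $f(z_n+\delta_n\zeta,t_n)/M\to e^\zeta$ locally uniformly, and $|z_n|+|\delta_n|\le r_n$;
\item[(ii)] $f$ and each of its derivatives are $O(M^{1+o(1)})$ on $\{|z|\le r_n\}\times T_0$.
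\end{enumerate}
\end{lemma}
\begin{proof}
The function $B(s)=\log\max\{|f|:|z|=e^s,\ t\in T_0\}$ is convex and increasing, and $B(s)/s\to\infty$. Following the device of Zalcman \cite{Za}, let $s$ maximise $(n-s)B(s)$ on $[0,n]$. Comparison with the value at $n/2$ shows that $s\to\infty$ and $(n-s)B(s)\geq1$.

Write $B=B(s)$, $M=e^B$ and $a=B/(n-s)$. Then $a\le B^2$, and
\be\label{touch}
B(s+\eta)\le\frac{B}{1-a\eta/B}\qquad(-s\le\eta<B/a).
\ee
By convexity $a=B'(s)$, so $a\to\infty$.

Let $|f(z_n,t_n)|=M$, with $|z_n|=e^s$. By (\ref{touch}), the functions
$$
e^{-\zeta}f(z_ne^{\zeta/a},t_n)/f(z_n,t_n)
$$
are bounded in modulus by $1+o(1)$ on compact sets, and they equal $1$ at $\zeta=0$. So they tend to $1$. Put $\delta_n=z_n/a$, and move $z_n$ by a bounded multiple of $\delta_n$ to absorb the phase of $f(z_n,t_n)$. This gives the limit in (i).

Now put $h=\min(a,B)^{1/2}/a$ and $r_n=e^{s+h/2}$. Then $h\to0$, $ah\to\infty$ and $h\ge B^{-2}$, and (\ref{touch}) gives $B(s+3h)=B(1+o(1))$. By Cauchy's inequality, $|c_i|\le M^{1+o(1)}e^{-i(s+3h)}$ on $T_0$. Moreover the $c_i$ are uniformly bounded on a fixed complex neighbourhood of $T_0$.

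Let $\vartheta=h/(s+3h)$. At points within a distance $\mathrm{const}\cdot\vartheta^2$ of $T_0$, the harmonic measure of $T_0$ is at least $1-\vartheta$. There the two--constants theorem gives $|c_i|\le M^{1+o(1)}e^{-i(s+2h)}$, and so $|f|\le M^{1+o(1)}$ for $|z|\le e^{s+h}$. Since $h^{-1}$ and $\vartheta^{-1}$ are $M^{o(1)}$, Cauchy's estimates give (ii).
\end{proof}

Consequently the rescaled potentials
$$
W_n(\zeta)=U(z_n+\delta_n\zeta,t_n)/M
$$
converge to $W=e^\zeta+e^{\bar\zeta}$, with all derivatives, on the disc $|\zeta|\le1$. The limit has no zeros there.

\subsection{Estimates for Approximate Integrals}

Call a polynomial in $p,q$ \emph{reduced} if no monomial in it is divisible by $pq$.

\begin{lemma}\label{korn}
Fix $N$ and $k$. Let $Q$ be a real reduced polynomial of degree at most $N$, with smooth coefficients on the unit disc. Let $\Sigma$ be the reduced remainder of $\{Q,pq+W_n\}$ modulo $pq+W_n$. For large $n$, there is a constant $Q_*$ with
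$$
\|Q-Q_*\|_{C^k}\le A\,\|\Sigma\|_{C^{k+N+1}},
$$
where $A$ is independent of $n$ and $Q$.
\end{lemma}
\begin{proof}
We write $z,w$ for $\zeta,\bar\zeta$. Substituting $q=-W_n/p$ turns $Q$ into $\sum_{|l|\le N}b_lp^l$. The coefficient of $p^{l}$ in $\Sigma$ becomes
\be\label{rec}
\pa_wb_{l-1}-W_n\pa_zb_{l+1}-(l+1)(\pa_zW_n)\,b_{l+1}.
\ee

First consider an exact solution for the limit: $W_n=e^z+e^w$ and $\Sigma=0$. We claim that $Q$ is constant. This is immediate if $Q$ has degree zero. Otherwise let $m\ge1$ be its degree. Then $b_m=u(z)$ is holomorphic and non--zero, and
$$
\pa_wb_{l-1}=\big(e^w\pa_z+e^z(\pa_z+l+1)\big)b_{l+1}.
$$
By induction, $b_{m-2i}$ is a polynomial in $w$ and $e^w$, with coefficients holomorphic in $z$. For $i\geq1$, the coefficients of $e^{iw}$ and of $we^{(i-1)w}$ in it are
$$
\frac{u^{(i)}}{i!}\qquad\text{and}\qquad\frac{\big(e^z(u'+mu)\big)^{(i-1)}}{(i-1)!}.
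$$
Since $b_{-m-2}=0$, both $u$ and $e^z(u'+mu)$ are polynomials. This forces $u=0$, which proves the claim.

Since $W_n\neq0$, the index shifting of Lemma \ref{ft} applies to (\ref{rec}). It expresses all derivatives of the $b_l$ of order $N+1$ through lower derivatives and derivatives of $\Sigma$, with coefficients bounded uniformly in $n$. Integrating along rays, for $i\ge N$ we bound $\|Q\|_{C^{i+1}}$ by the $N$--jet of $Q$ at the origin and $\|\Sigma\|_{C^i}$.

It remains to bound this jet by $\|\Sigma\|_{C^{N+1}}$, after subtracting the constant $b_0(0)$. If this failed, we would have a sequence with jets of norm one, $b_0(0)=0$ and $\Sigma\to0$. A subsequence would converge in $C^{N+1}$ to a non--constant exact solution for $W$, contradicting the claim.
\end{proof}

We write $G\preceq N$ if $G$ has degree at most $N$ and the following holds for every $T_0$: the coefficients of $G_k$, and each of their derivatives in $z,w,t$, are
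$$
O\big(M^{(N-k)/2+o(1)}\big)\qquad\text{on }\{|z|\le r_n\}\times T_0 .
$$
These orders add under multiplication. We have $U\preceq2$ and $H\preceq2$, and a tame $G$ of degree $N$ satisfies $G\preceq N$.

\begin{lemma}\label{est}
Let $G$ be real, of degree at most $N$.
\begin{enumerate}
\item[(a)] If $\cD G\preceq N+1$, then $G\preceq N$.
\item[(b)] Suppose that $G\preceq N$ and $\cD G=H^kR+Q$, with $Q\preceq N$. Write $G=\sum H^iG^{(i)}$, with $G^{(i)}$ reduced. For $i<k$ and $l\ge1$, the coefficient of $p^l$ in $G^{(i)}$ and its $(z,w)$--derivatives are
\be\label{small}
O\big(M^{(N-1-2i-l)/2+o(1)}\big)\qquad\text{at }(z_n,t_n).
\ee
If $G_N$ is tame, it contains no monomial $p^{i+l}q^i$ or $p^iq^{i+l}$ with $i<k$ and $l\ge1$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Use downward induction on the degree. Equation (\ref{comp}) bounds $DG_k$ and its derivatives. Lemma \ref{ft} and Taylor's formula at $z=0$ then bound $G_k$.

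(b) Since $\pa_tG\preceq N$, the bracket $\{G,H\}$ is congruent modulo $H^k$ to a polynomial $\preceq N$. Set $t=t_n$ and rescale by
$$
z=z_n+\delta_n\zeta,\qquad p\to\sqrt M\,(|\delta_n|/\delta_n)\,p .
$$
Then $H$ becomes $M(pq+W_n)$, and $\{\,\cdot\,,H\}$ becomes $\sqrt M\,|\delta_n|^{-1}\{\,\cdot\,,pq+W_n\}$. Hence, modulo $(pq+W_n)^k$, the bracket $\{G,pq+W_n\}$ is $O(\epsilon)$ in every fixed smooth norm, where $\epsilon=M^{(N-1)/2+o(1)}$.

By Lemma \ref{korn}, $G^{(0)}$ is constant up to $O(\epsilon)$. Subtract it, divide by $pq+W_n$, and repeat. After $k$ steps, undoing the rescaling gives (\ref{small}).

For $2i+l=N$, the coefficient in question is that of $p^{i+l}q^i$ in $G_N$, and the bound is $M^{-1/2+o(1)}$. If this coefficient is a polynomial in $z,w$, then its coefficients tend to zero at $t=t_n$, because $|z_n|\le M^{o(1)}$. The interval $T_0$ is arbitrary, so they vanish identically.
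\end{proof}

In particular,
\be\label{radial}
\deg F\le N\ \text{ and }\ \cD F\preceq N\quad\Longrightarrow\quad F_N=a(t)(pq)^{N/2},
\ee
where the right--hand side means zero for odd $N$. Indeed $DF_N=0$, so $F_N$ is tame. Lemma \ref{est}, with $k>N/2$, leaves only a multiple of $(pq)^{N/2}$, and $DF_N=0$ makes its coefficient independent of $z,w$.

\subsection{Division by an Elementary Function}

\begin{lemma}\label{div}
Let $P$ be a constant--coefficient polynomial of degree $k\ge1$ in an elementary function, with $P_{2k}=a(t)(pq)^k$ and $a\ne0$. Let $R=\cD J+\sigma'\cL$, with $J$ elementary. Suppose that
\be\label{GPR}
\cD G+PR=-\sigma\cL ,
\ee
where $\sigma,\sigma'$ are constants and $G$ is real, of degree at most $2k+1$. Then $G_{2k+1}$ and $G_{2k}$ are tame.

If moreover $G$ contains none of the monomials $p^{k+1}q^k$, $p^kq^{k+1}$, $p^kq^k$, then on a subinterval of $T$ the function $R$ depends only on $t$, and it vanishes if $\sigma=0$.
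\end{lemma}
\begin{proof}
We have $R\preceq2$ and $P-aH^k\preceq2k-1$. The functions $R_2$, $R_1$, $P_{2k-1}$ and $P_{2k-2}-kaU(pq)^{k-1}$ are tame. So the parts of (\ref{GPR}) of degrees $2k+2$ and $2k+1$ show that $G_{2k+1}$ and $G_{2k}$ are tame. We prove the second assertion in five steps.

\emph{Step 1: $R_2=0$.} By Lemma \ref{est}(a), $G\preceq2k+1$. Lemma \ref{est}(b) applies with $N=2k+1$, and with the hypothesis on monomials it gives $G_{2k+1}=0$. The part of (\ref{GPR}) of degree $2k+2$ now gives $R_2=0$. In particular the coefficient $X$ of $J$ is holomorphic in $z$. Therefore
$$
R_0=\alpha(z,t)+\bar\alpha(w,t)+\text{tame},
$$
with $\alpha$ entire in $z$.

\emph{Step 2: $\alpha=c(t)f+\text{tame}$.} Write $\equiv$ for equality modulo functions annihilated by some power of $\pa_z\pa_w$. These include all products of a tame function with a holomorphic or antiholomorphic one. The operators $\pa_z$ and $\pa_w$ are injective on the quotient.

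Let $A_z=\alpha$. The part of (\ref{GPR}) of degree $2k$ gives
\be\label{G1}
G_{2k-1}=-a(pq)^{k-1}(Ap+\bar Aq)+\text{tame}.
\ee
The part of degree $2k-1$ gives $DG_{2k-2}\equiv0$, so $G_{2k-2}\equiv0$ by Lemma \ref{ft}. Put $V=f\bar\alpha+g\alpha$. The part of degree $2k-2$ is then
$$
DG_{2k-3}\equiv-a(k-1)\big(f_z\bar A\,p^{k-2}q^k+g_wA\,p^kq^{k-2}\big)-ak\,V(pq)^{k-1}.
$$
Equivalently, $DZ\equiv-aV(pq)^{k-1}$, where
$$
Z=G_{2k-3}+a(k-1)\big(f\bar A\,p^{k-2}q^{k-1}+gA\,p^{k-1}q^{k-2}\big),
$$
and $Z=0$ if $k=1$.

If $Z\not\equiv0$, its highest and lowest powers of $p$ give two distinct non--zero monomials in $DZ$. Hence $Z\equiv0$, and so $V\equiv0$. Thus, for some $l$,
$$
\pa_z^lf\;\pa_w^l\bar\alpha+\pa_w^lg\;\pa_z^l\alpha=0 .
$$
Fix $w$ and a subinterval on which $\pa_w^lg\neq0$. Then $\pa_z^l\alpha=c(t)\,\pa_z^lf$, as claimed.

\emph{Step 3: $R$ is tame.} The odd part of $G$ has degree at most $2k-1$. So the coefficient of $p$ in $G^{(k-1)}$ is the coefficient of $p^kq^{k-1}$ in (\ref{G1}). Its $z$--derivative is $-acf+\text{tame}$. By (\ref{small}) with $N=2k+1$, this is $O(M^{1/2+o(1)})$ at $(z_n,t_n)$, whereas $f(z_n,t_n)\sim M$. So $c(t_n)\to0$. Since $T_0$ is arbitrary, $c=0$.

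\emph{Step 4: $R_1=0$.} Now $R\preceq1$, so $G\preceq2k$. Lemma \ref{est}(b) with $N=2k$, and the absence of $p^kq^k$, give $G_{2k}=0$. The part of degree $2k+1$ gives $R_1=0$. Hence $R\preceq0$ and $G\preceq2k-1$. By (\ref{G1}), $G_{2k-1}$ is tame.

\emph{Step 5.} Suppose that $k\ge2$ or $\sigma=0$. Then $\sigma\cL\preceq2k-1$, so Lemma \ref{est}(b) applies with $N=2k-1$ and gives $G_{2k-1}=0$. The part of degree $2k$ gives $R=0$.

There remains the case $k=1$, in which $G=Yp+\bar Yq+G_0$. The part of degree two gives $Y_w=0$ and
$$
aR+\sigma=-Y_z-\bar Y_w .
$$
The part of degree one shows that $G_0$ is tame. The part of degree zero shows that $(aR-\sigma)U-Yf_z-\bar Yg_w$ is tame. Applying $\pa_z\pa_w$, we find that $Y_{zz}\,g_w+\bar Y_{ww}f_z$ is tame. Since $f$ is transcendental, $\bar Y_{ww}=0$. So $R$ depends only on $t$.
\end{proof}

\subsection{Proof of the Proposition}

(a) We use induction on the degree of $F$. If this is at most two, then (\ref{radial}) gives $F_2=\rho(t)pq$. By (\ref{comp}) and Lemma \ref{ft}, $F-\rho H$ is tame, so $F$ is elementary.

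Otherwise (\ref{radial}) shows that the degree is $2k+2$, with $k\ge1$. After a change of sign and shrinking $T$, the top part of $F$ is $(\rho\,pq)^{k+1}$, with $\rho>0$. For any elementary $J$ with this $\rho$, the function $G=F-J^{k+1}$ satisfies (\ref{GPR}), with $P=(k+1)J^k$ and $\sigma'=0$.

The parts $G_{2k+1}$ and $G_{2k}$ are tame. We can therefore adjust first $X$ and then $\chi$, keeping $J$ elementary, so as to remove the three monomials of Lemma \ref{div}. Then $\cD J$ depends only on $t$, and $I=J-\int\cD J\,dt$ is an elementary integral. The function $F-I^{k+1}$ has lower degree, which completes the induction.

(b) Let $k=\deg c$. By (a) we may assume $k\ge1$. We have $c(I)\cL\preceq2k+2$.

Suppose that $\deg F>2k+2$. By (\ref{radial}), $F=a(t)I^m+G$, with $m\ge k+2$ and $\deg G\le2m-1$. Then
$$
\cD G=-\dot a\rho^mH^m+Q,\qquad Q\preceq2m-1 .
$$
The part $G_{2m-1}$ is tame, and it vanishes by Lemma \ref{est}. The part of degree $2m$ then gives $\dot a=0$. So we may subtract $aI^m$ from $F$.

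We can therefore assume that $\deg F\le2k+2$. By (\ref{radial}), $F=c(I)J+G$, with $J$ elementary and $\deg G\le2k+1$. Then
$$
\cD G+c(I)(\cD J+\cL)=0 .
$$
Adjust $J$ as in (a), and apply Lemma \ref{div} with $P=c(I)$, $\sigma=0$ and $\sigma'=1$. This gives $\cD J+\cL=0$. \qed

\section{Hidden Symmetries and the Einstein Equations}\label{hidden}

\subsection{The Algebra of Killing Tensors}

We now prove part (i) of the Theorem. By Proposition (a) and Lemma \ref{dim}, the integrals independent of $S$ are either just the constants, or the polynomials in one elementary integral $I$.

Let $\sum_{i\le m}A_iS^i$ be an integral, with $m\ge1$ and $A_m\neq0$. Then $\cD A_m=0$ and $\cD A_{m-1}=-mA_m\cL$. By the Proposition, there is a conserved $J+S$ with $J$ elementary. Expand the integral in powers of $J+S$. Since $\pa_S$ maps integrals to integrals, the coefficients are integrals independent of $S$.

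Together with Section \ref{first}, this shows that \emph{every Killing tensor, multiplied by some power of $p_v$, is a polynomial in $p_v$, $\cH$ and the $K_i$.}

It remains to remove the power of $p_v$. Let $\mathcal B$ be an algebra generated by $p_v$ and some other Killing tensors, and containing $\cH$ and the $K_i$. Suppose that every polynomial in the other generators which vanishes at $p_v=0$ lies in $p_v\mathcal B$. Then $p_vK\in\mathcal B$ implies $K\in\mathcal B$, so $\mathcal B$ contains all Killing tensors. At $p_v=0$ we have
$$
\cH=pq,\qquad K_i=\tau_i\,pq,\qquad \xi_i=\rho_ip_t+X_ip+\bar X_iq .
$$

\emph{Cases without relations.} In each of the following cases, the listed generators are algebraically independent at $p_v=0$, and so, with $p_v$, they generate the whole algebra.
\begin{itemize}
\item If $j=0$, take $\cH$.
\item If $j=1$, take $\cH,K_1$ when $\tau_1$ is non--constant, and $\cH,\xi_1$ when it is constant.
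\item If $j=2$ and both $\tau_i$ are constant, take $\cH,\xi_1,\xi_2$. Their Jacobian in $(p,p_t,t)$ has the leading term $q\,p_t(\rho_1\dot\rho_2-\rho_2\dot\rho_1)$, which is non--zero by Lemma \ref{dim}.
\item If $j=2$ and $\tau_1,\tau_2$ are algebraically independent, take $\cH,K_1,K_2$.
\end{itemize}

\emph{The algebraic case.} In the remaining case, $(\tau_1,\tau_2)$ is non--constant and satisfies an irreducible equation $\Phi(\tau_1,\tau_2)=0$ of degree $d\geq1$. Then
\be\label{C}
C=\frac{\cH^d}{p_v}\,\Phi\Big(\frac{K_1}{\cH},\frac{K_2}{\cH}\Big)
\ee
is a polynomial in the momenta, and so a Killing tensor of rank $2d-1$. The gradient of $\Phi$ along the curve is proportional to $(\dot\tau_2,-\dot\tau_1)$. Hence, at $p_v=0$ and generic $t$, the tensor $C$ is a non--zero multiple of
$$
(pq)^{d-1}(\dot\tau_2\,\xi_1-\dot\tau_1\,\xi_2).
$$

The last factor does not vanish identically at $p_v=0$. Otherwise $\dot\tau_2\rho_1=\dot\tau_1\rho_2$ and $\dot\tau_2X_1=\dot\tau_1X_2$, and the corresponding combination of the two equations (\ref{E2}) would give $\dot\tau_2\dot\rho_1=\dot\tau_1\dot\rho_2$. Since $\dot\rho_1=\dot\tau_1$ and $\dot\rho_2=\dot\tau_2-\sigma_2$, this means $\dot\tau_1=0$. Then $\dot\tau_2\rho_1=0$, and the curve would be constant.

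Thus, at $p_v=0$, the function $C$ is non--constant when $t$ and $pq$ are held fixed. The relations among $\cH,K_1,K_2,C$ at $p_v=0$ are therefore generated by $\cH^d\Phi(K_1/\cH,K_2/\cH)$. This polynomial equals $p_vC$, so $p_v,\cH,K_1,K_2,C$ generate the whole algebra.

For $d=1$, the tensor $C$ is a Killing vector. For $d\ge2$, all Killing tensors of odd rank less than $2d-1$ are divisible by $p_v$. So is every reducible tensor of rank $2d-1$. Since $C$ is not, it is irreducible. This proves (i).

\subsection{Vacuum Solutions}

Let $\Omega=0$. By (\ref{E0}), the $\rho_i$ and $\tau_i$ are polynomials of degree at most two, and so $d\le2$. Moreover $d=2$ exactly when $1,\tau_1,\tau_2$ are linearly independent. Assume this, and normalise $\sigma_2=1$.

The commutator of the vector fields $\xi_1$ and $\xi_2$ is again a conformal vector of the form (\ref{Fxi}), with $\sigma=\omega=0$. By Lemma \ref{dim},
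$$
\rho_1\dot\rho_2-\rho_2\dot\rho_1=-k\rho_1,\qquad \omega_1=0,
$$
for some constant $k\ne0$. At a simple zero of $\rho_1$, this equation would force $\rho_2$ to vanish, and the left--hand side would then have a double zero. So the non--constant polynomial $\rho_1=\tau_1$ has a double root. After shifting $t$ and changing the basis, we have $\rho_1=t^2$ and $\rho_2=kt$.

Work on an interval where $t\neq0$. A translation $z\to z+z_0(t)$, together with a shift of $v$, preserves the form (\ref{metric}). We use it to set $\beta_1=0$. Equation (\ref{E1}) for $\xi_1$ then gives $f_z=t^{-3}h(u)$, where $u=z/t$ and $h''\neq0$. Equation (\ref{E2}) for $\xi_2$ becomes
$$
\big((\lambda_2-k)u+\beta_2/t\big)h''+2(i\omega_2-k)h'=0 .
$$
Hence $\beta_2/t$ is constant, and the coefficient of $h''$ is not identically zero. Now (\ref{E1}) for $\xi_2$ reads
$$
\big((\lambda_2-k)u+\beta_2/t\big)h'+(\lambda_2-2k-1)h=0 .
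$$
The entire function $h$ is therefore a multiple of an integer power of $u-u_0$, or of an exponential. Translating $z$ by $u_0t$, and absorbing a function of $t$ into $v$, we obtain (\ref{exc}).

Neither family extends analytically through $t=0$. In the first, the leading coefficient has a pole there. In the second, $\psi=A(t)e^{\kappa z/t}$, and its Taylor coefficients in $z$ cannot all be analytic at $t=0$ unless $A=0$. Both statements are unaffected by translations, so these families do not occur for $T=\mathbb{R}$.

Conversely, both families (\ref{exc}) admit
$$
\xi_1=t^2p_t+t(zp+wq)-zw\,p_v,\qquad\tau_1=t^2 .
$$
They also admit a second conformal invariant with $\tau_2=t$, given respectively by
\begin{align*}
\xi_2&=\frac{b-2}{2b}\,t\,p_t+\frac12(zp+wq)+\frac{b+2}{2b}\,v\,p_v,\\
\xi_2&=\frac12(t\,p_t+zp+wq+v\,p_v)+\frac{tp-w\,p_v}{\kappa}+\frac{tq-z\,p_v}{\bar\kappa}.
\end{align*}
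The relation $\tau_2^2=\tau_1$ then gives the irreducible rank three Killing tensor
$$
C=(\xi_1-2t\,\xi_2)\,\cH+p_v\,\xi_2^2 .
$$
This proves (ii).

\subsection{Solutions Satisfying the Weak Energy Condition}

For $t>0$ and an integer $d\ge2$, take
$$
f=z^3\,t^{-5/(2d)},\qquad \Omega=\frac{2d-1}{4d^2t^2}>0 .
$$
Equations (\ref{E0}) and (\ref{E1}) have the following two solutions, with $\beta=\omega=0$:
$$
\rho_1=t^{1/d},\quad\sigma_1=0,\qquad\text{and}\qquad \rho_2=-\frac{d\,t}{5(d-1)},\quad\sigma_2=1 .
$$
They satisfy
$$
\tau_2=\frac{4d-5}{5(d-1)}\,\tau_1^{\,d},
$$
which is an irreducible curve of degree $d$. So (\ref{C}) is an irreducible Killing tensor of rank $2d-1$. This proves (iii) and completes the proof of the Theorem.

\section{Conclusion}\label{conclude}

For the waves considered here, finding the Killing tensors of all ranks reduces to solving the linear equations (\ref{E0}) and (\ref{E1}). The quadratic integrals of the type used in \cite{FG}, extended to conformal factors depending on $t$, generate all hidden symmetries up to division by $p_v$. That division accounts for every irreducible tensor of higher rank.

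It also follows that none of these geodesic flows is Liouville integrable by means of Killing tensors. Four independent integrals exist only when $j=2$. If four independent integrals were in involution, then $p_v$ and $K_2$ would be functions of them and would commute, whereas $\{p_v,K_2\}=\sigma_2p_v^2\neq0$. Plane waves, on the other hand, have three commuting Killing vectors. So, among the regular analytic waves (\ref{metric}), plane waves are characterised by this kind of integrability.

The Theorem says nothing about the Killing tensors of plane waves, or about potentials which are singular on the wave surface. Analyticity in $t$ was used in Lemma \ref{WV} and to pass between time intervals, and we do not know whether smoothness would suffice. It would also be interesting to extend the argument to the curved wave surfaces of \cite{FG}, and to higher dimensions.

\end{document}
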